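# Tight Round Complexity for Distributed Approximation of Packing and Covering Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a distributed packing or covering integer program, every node of a network holds a variable, and the nodes must agree on a feasible solution of nearly optimal value. Examples are maximum independent set, maximum cut, minimum vertex cover and minimum dominating set.

Chang and Li [PODC 23] showed that a $(1\pm\varepsilon)$-approximation requires $\Omega(\log n/\varepsilon)$ rounds in the LOCAL model. Their algorithms, which succeed with high probability, exceed this bound by a factor of $\log^3(1/\varepsilon)$ for packing and $(\log\log n+\log(1/\varepsilon))^3$ for covering.

We close both gaps: every packing or covering program can be $(1\pm\varepsilon)$-approximated with high probability in $O(\log n/\varepsilon)$ rounds. Our main tool is a low-diameter decomposition that matches the random shift algorithm in strong diameter, round complexity and message size, but whose guarantee holds with high probability instead of in expectation. We also reduce the deterministic complexity of these programs from $\widetilde O(\log^3 n)/\varepsilon$ to $\widetilde O(\log^2 n)/\varepsilon$. Our approach parallelizes the cluster carving that Filtser and Fischer used for proof labeling schemes.

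## 1 Introduction

In distributed approximation, the nodes of a network must solve an optimization problem while each of them sees only a small part of the input. We work in the LOCAL model, where the nodes of an $n$-node graph communicate in synchronous rounds, with unrestricted messages and local computation. The CONGEST model additionally limits messages to $O(\log n)$ bits.

Many of the problems studied in these models are integer linear programs (ILPs) of one of two types, where $A,b,c$ are nonnegative and $x\in\{0,1\}^n$:

- *Packing:* maximize $c^\top x$ subject to $Ax\le b$.
- *Covering:* minimize $c^\top x$ subject to $Ax\ge b$.

Each variable is a node, and variables that share a constraint are adjacent.

Kuhn, Moscibroda and Wattenhofer [KMW16] showed that the fractional relaxations can be $(1\pm\varepsilon)$-approximated in $O(\log n/\varepsilon)$ rounds. Randomized low-diameter decompositions [LS93, MPX13, EN16] give integral solutions in the same time, but only *in expectation* (see e.g. [BHKK16]). Repetition does not repair this, because the nodes cannot compare the global values of two solutions. Ghaffari, Kuhn and Maus [GKM17] obtained a guarantee *with high probability* (w.h.p.) in $O(\log^3 n/\varepsilon)$ rounds. Chang and Li [CL23] improved this to
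$$O\Big(\frac{\log^3(1/\varepsilon)\log n}{\varepsilon}\Big)\ \text{ for packing,}\qquad O\Big(\frac{(\log\log n+\log(1/\varepsilon))^3\log n}{\varepsilon}\Big)\ \text{ for covering.}$$
To our knowledge these are the best bounds to date. They also gave an $\Omega(\log n/\varepsilon)$ lower bound, which leaves the following question open.

**Question 1.1.** Can every packing and covering ILP be $(1\pm\varepsilon)$-approximated w.h.p. in $O(\log n/\varepsilon)$ rounds?

For covering, this was open even for constant $\varepsilon$. We show that the answer is yes.

**Theorem 1.2.** *For every $\varepsilon\in(0,1)$ there is an $O(\log n/\varepsilon)$-round LOCAL algorithm that, given a packing or covering program, always outputs a feasible solution. W.h.p. its value is at least $(1-\varepsilon)\mathrm{OPT}$ for packing, and at most $(1+\varepsilon)\mathrm{OPT}$ for covering.*

The costs may be arbitrary nonnegative reals, and the constraints need only be monotone rather than linear. The lower bound of [CL23] holds for each of the four problems below, for every $\varepsilon$ below an absolute constant $\varepsilon_0$ and all sufficiently large $n$.

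**Corollary 1.3.** *For $\varepsilon\le\varepsilon_0$, the randomized LOCAL complexity of $(1\pm\varepsilon)$-approximating maximum independent set, maximum cut, minimum vertex cover or minimum dominating set w.h.p. is $\Theta(\log n/\varepsilon)$.*

Next, we turn to the underlying decomposition. The random shift algorithm [MPX13, EN16] runs in $O(\log n/\varepsilon)$ CONGEST rounds, deletes an $\varepsilon$-fraction of the nodes in expectation, and leaves components of diameter $O(\log n/\varepsilon)$. On some graphs it deletes too many nodes with non-negligible probability [CL23]. For a guarantee w.h.p., Chang and Li use $O(\log^3(1/\varepsilon)\log n/\varepsilon)$ LOCAL rounds. In CONGEST, Chang and Saranurak [CS19] obtain diameter $O(\log^2 n/\varepsilon^2)$ in $\mathrm{poly}(\log n,1/\varepsilon)$ rounds. We show that high probability costs only constant factors.

**Theorem 1.4.** *Let $G=(V,E)$ have nonnegative node weights $w$, and let $\varepsilon\in(0,1)$. In $O(\log n/\varepsilon)$ LOCAL rounds one can find $X\subseteq V$ such that every component of $G-X$ has strong diameter $O(\log n/\varepsilon)$, and w.h.p. $w(X)\le\varepsilon w(V)$. If the weights are integers bounded by $\mathrm{poly}(n)$, the same holds in CONGEST.*

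Taking $w$ to be the degree gives the version in which few edges are cut.

Finally, we consider deterministic algorithms. The best general bound we know is $\widetilde O(\log^3 n)/\varepsilon$, obtained by running [GKM17] with the network decomposition of Ghaffari and Grunau [GG24]. Throughout, $\widetilde O$ hides only $\mathrm{poly}(\log\log n)$ factors. We save one logarithmic factor, which leaves a gap of $\widetilde O(\log n)$ to the lower bound.

**Theorem 1.5.** *Every packing or covering program can be $(1\pm\varepsilon)$-approximated deterministically in $\widetilde O(\log^2 n)/\varepsilon$ LOCAL rounds.*

**Additional related works:** Ball carving goes back to Awerbuch [Awe85]. The deterministic CONGEST decompositions of [RG20, GGH+23] never fail, but their running times are at least quadratic in $\log n$. Faster algorithms exist for larger approximation ratios, such as $2+\varepsilon$ for matching and vertex cover [Dav26], and for restricted networks, such as minor-free graphs [Cha23].

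### 1.1 Technical Overview

We first describe what we take from Filtser and Fischer [FF26], and then the steps needed to turn it into an optimal distributed algorithm. Below, $\lambda=\Theta(\log n)$, and $W$ is the total weight of the nodes that are still alive, i.e. neither clustered nor deleted.

**Testing every cluster:** To shorten the labels of proof labeling schemes, [FF26] construct *Two-Separated partitions*. In such a partition, the cluster interiors are at distance at least three from each other, so each can be solved independently. They build these by carving a cluster out of the alive set only if its own boundary is small. They find such clusters in two ways: by averaging over a padded decomposition, and by drawing a random radius and testing it. Their process is sequential, which suffices because a prover runs it.

We observe that the test changes the nature of a failure. An unlucky random choice no longer deletes too much weight. It only leaves nodes alive for later. We therefore need concentration only for the statement "a constant fraction of the weight passes the test", and this statement does not involve $\varepsilon$.

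**Paying for $\varepsilon$ once:** In $O(t\log n)$ rounds we remove three quarters of the alive weight, while deleting only $O(W/t)$. As the alive weight drops by a factor of four, the next step can afford to halve $t$. Both the running times and the deleted weights then form geometric series.

**Light and heavy nodes:** Following [CS19, CL23], we call a node *light* if its ball of radius $\Theta(t\log n)$ has weight at most $W/\lambda$. For light nodes we test the clusters of a padded decomposition, and the outcomes are independent enough to concentrate. The remaining *heavy* nodes form at most $\lambda$ groups of small diameter. As in [CL23], we hit most of them by sampling centers. We then test a random radius around each center. Each of our $\Theta(\log n)$ trials uses $O(1)$ bits per edge per round, so they run simultaneously in CONGEST.

**Replacing the unknown optimum:** A decomposition should avoid the optimal solution, which nobody knows. Instead, each node computes its *expected* contribution to an algorithm that is good in expectation. This expectation is a deterministic local quantity, as [KMW16] observed for linear programs. It suffices to decompose the graph with respect to these known weights.

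**Covering the separating set:** In a covering program, the constraints inside the deleted set must still be satisfied. For this we need a cover of *all* nodes with constant average overlap.

*Attempt: a fixed number of centers.* With $\Theta(\log n)$ trials, a group of weight $W/\sqrt{\log n}$ may be missed with probability $e^{-\Theta(\sqrt{\log n})}$. This is too large to ignore, while using more trials makes the balls overlap too much.

*Solution: exponential clocks.* We let every node of positive weight be a center, ordered by exponential clocks. When a center chooses its radius, it ignores the nodes that an earlier center is certain to cover. Up to an additive $\lambda$, each group is then charged in proportion to the time until its own first clock rings. The total charge is governed by a sum of independent exponential variables, and is $O(\lambda W)$ w.h.p.

## 2 Preliminaries

**Graph notation:** We write $B_r(v)$ for the ball of radius $r$ around $v$, and $B_r(A)=\bigcup_{v\in A}B_r(v)$. The graph $G^r$ joins nodes at distance at most $r$ in $G$. The *weak diameter* of a set $A$ is measured in $G$, and its *strong diameter* in $G[A]$. For node weights $w\ge 0$, let $w(A)=\sum_{v\in A}w(v)$.

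**Model assumptions:** Nodes have unique $O(\log n)$-bit identifiers and know $n$, which may be any polynomial upper bound on their number. W.h.p. means with probability at least $1-n^{-\kappa}$, for an arbitrary constant $\kappa$ fixed in advance. We set $\lambda=\lceil\kappa'\ln n\rceil$, where $\kappa'$ is sufficiently large in terms of $\kappa$. We assume $\varepsilon\ge 1/n$. Otherwise every component has diameter below $1/\varepsilon$, and all our theorems are trivial.

**Packing and covering programs:** A program consists of a graph $G=(V,E)$, costs $c:V\to\mathbb R_{\ge0}$, and constraints. Each constraint has a *scope*, which is a nonempty clique of $G$ whose nodes know the constraint. Whether $Y\subseteq V$ satisfies a constraint depends only on the intersection of $Y$ with the scope. A set is *feasible* if it satisfies all constraints.

- In a *packing* program, each constraint is satisfied by $\emptyset$ and preserved under taking subsets. We maximize $c(Y)$.
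- In a *covering* program, each constraint is satisfied by $V$ and preserved under taking supersets. We minimize $c(Y)$.

This includes the ILPs above. Dominating set is a covering program on $G^2$. Maximum cut is a packing program with a variable for each ordered pair of adjacent nodes, where $(u,v)$ conflicts with every $(v,x)$. Both can be simulated on $G$ with constant overhead.

**Shifted forests:** We use the random shift partition [MPX13] with capped integer shifts (cf. [FGV21]). Let $1/p\ge2$ be an integer, and let $R=\lambda/p$. Every node $u$ independently draws $\delta_u\in\{0,\dots,R-1\}$, with $\Pr(\delta_u=i)$ proportional to $(1-p)^i$. Let
$$m(v)=\max_u\big(\delta_u-\mathrm{dist}(u,v)\big).$$
If $m(v)=\delta_v$, then $v$ is a root. Otherwise, its parent is the neighbor $v'$ of smallest identifier with $m(v')=m(v)+1$. This defines the *$p$-shifted forest*, whose trees have depth less than $R$.

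Let $M(v)$ be the number of trees within distance one of the path from $v$ to its root. We call $v$ *exposed* if $M(v)>1$. The non-exposed nodes of a tree form its *core*. A core is closed under taking ancestors, so it has strong diameter at most $2R$. All neighbors of a core belong to its own tree.

The next lemma is standard [MPX13, MPVX15], and the one after it is a case of Finner's inequality [Fin92]. We prove both in Appendix A.

**Lemma 2.1.** *For every node $v$ and integer $j\ge0$, $\Pr(M(v)>j)\le2(3p)^j$. In particular, $v$ is exposed with probability at most $6p$. The tree of $v$, and the values of $M$ on it, are determined by $B_{4R}(v)$ and the shifts in it.*

**Lemma 2.2.** *Let $W>0$, and let $U$ be a set of nodes with $w(B_{8R}(v))\le W/\lambda$ for all $v\in U$. For $v\in U$, let $Y_v$ be a function of the shifts in $B_{4R}(v)$. Then*
$$\mathbb E\exp\Big(\frac\lambda W\sum_{v\in U}w(v)Y_v\Big)\le\prod_{v\in U}\big(\mathbb E\,e^{Y_v}\big)^{\lambda w(v)/W}.$$

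## 3 Two-Separated Partitions and Carving Steps

In this section we reduce approximation to two clustering tasks with known weights. We then reduce the first task to a single carving step.

**Definition 1.** A *$(d,\varepsilon)$-decomposition* of $(G,w)$ is a set $X\subseteq V$ with $w(X)\le\varepsilon w(V)$, such that every component of $G-X$ has weak diameter at most $d$.

In a decomposition of $G^2$, distinct components are at distance at least three in $G$. This is the two separation property of [FF26], and it makes the sets $B_1(C)$ of the components $C$ pairwise disjoint.

**Definition 2.** A *$d$-cover* of $(G,w)$ is a family $\mathcal F$ of sets of weak diameter at most $d$, such that every clique of $G$ is contained in some $F\in\mathcal F$, and $\sum_{F\in\mathcal F}w(F)\le6w(V)$.

**Lemma 3.1 (Decomposition implies approximation).** *Suppose that on every weighted graph, a $(d,\varepsilon/12)$-decomposition and a $d$-cover can be computed in $T$ rounds. Then every packing or covering program can be $(1\pm\varepsilon)$-approximated in $O(T+d+\log n/\varepsilon)$ rounds. The reduction is deterministic and calls each subroutine at most once. Feasibility of the output does not depend on the weight bounds in the two definitions.*

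*Proof.* Let $Y^*$ be an optimal solution. In each case we define a random feasible solution $Y$ from a $p$-shifted forest, breaking ties by identifiers, and set
$$w(v)=c(v)\cdot\Pr(v\in Y).$$
The algorithm never samples $Y$. By Lemma 2.1, node $v$ can compute $w(v)$ in $O(R)$ rounds by enumerating the shifts in $B_{4R}(v)$.

*Packing.* Let $1/p=\lceil12/\varepsilon\rceil$. Each core selects a feasible subset of maximum cost, and $Y$ is the union of these. Cores are pairwise non-adjacent, so each scope meets at most one of them, and $Y$ is feasible. Each core could have selected its part of $Y^*$. Hence
$$w(V)=\mathbb E\,c(Y)\ge(1-6p)\mathrm{OPT}\ge(1-\varepsilon/2)\mathrm{OPT}.$$

Compute a $(d,\varepsilon/12)$-decomposition $X$ of $(G,w)$. Each component $C$ of $G-X$ outputs a feasible subset of maximum cost. The union is feasible as before. Since $Y\cap C$ is always feasible, the output of $C$ has cost at least $\mathbb E\,c(Y\cap C)=w(C)$. The total is at least $w(V)-w(X)\ge(1-\varepsilon)\mathrm{OPT}$.

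*Covering.* Let $p=1/20$. Each tree $P$ selects a cheapest set satisfying the constraints whose scope meets $P$, and $Y$ is the union of these. The selected set can be taken inside $B_1(P)$, and it costs at most $c(Y^*\cap B_1(P))$. (Here $v$ also needs the trees of its neighbors, so it enumerates the shifts in $B_{4R+1}(v)$.) By Lemma 2.1,
$$w(V)\le\sum_{v\in Y^*}c(v)\,\mathbb E M(v)\le2\,\mathrm{OPT}.$$
For any $A\subseteq V$, the set $Y\cap A$ satisfies all constraints whose scope lies in $A$. These constraints can therefore be satisfied at cost at most $w(A)$.

Compute a $(d,\varepsilon/12)$-decomposition $X$ of $(G^2,w)$. Each component $C$ of $G^2-X$ outputs a cheapest set satisfying the constraints whose scope meets $C$. This costs at most $c(Y^*\cap B_1(C))$. By two separation, these costs sum to at most $\mathrm{OPT}$.

Every remaining constraint has its scope inside $X$. Compute a $d$-cover $\mathcal F$ of $G$ for the weights that equal $w$ on $X$ and zero elsewhere. Each $F\in\mathcal F$ outputs a cheapest set satisfying the constraints whose scope lies in $F\cap X$. The union of all outputs is feasible, and the additional cost is at most
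$$\sum_{F\in\mathcal F} w(F\cap X)\le6w(X)\le\varepsilon\,\mathrm{OPT}.\qquad\square$$

We construct decompositions by carving repeatedly from a set $L$ of alive nodes.

**Definition 3.** For an integer $t\ge1$, a *$t$-carving step* on $L$ partitions $L$ into carved nodes $C$, deleted nodes $X$ and surviving nodes $L'$, such that no edge joins $C$ to $L'$ and $w(X)\le3w(L)/t$. Its *clusters* are the components of $G[C]$. The step is *successful* if $w(L')\le w(L)/4$.

**Lemma 3.2.** *Suppose that for all $t$ and $L$, a $t$-carving step with clusters of diameter at most $td$ takes $tT$ rounds. Then $O(\log(2/\varepsilon))$ steps, taking $O(T/\varepsilon)$ rounds in total, yield a set $X$ such that the components of $G-X$ have diameter $O(d/\varepsilon)$. If all steps are successful, then $w(X)\le\varepsilon w(V)$. This holds for both weak and strong diameter.*

*Proof.* Let $L_0=V$ and $I=\lceil\log_4(2/\varepsilon)\rceil$. For $i=0,\dots,I-1$, run a step on $L_i$ with $t_i=\lceil12/(2^i\varepsilon)\rceil$, and let $L_{i+1}$ be the survivors. Let $X$ consist of $L_I$ and all deleted nodes.

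The components of $G-X$ are exactly the clusters, and $\sum_it_i\le24/\varepsilon+I=O(1/\varepsilon)$. If all steps are successful, then $w(L_i)\le4^{-i}w(V)$, and
$$\frac{w(X)}{w(V)}\le4^{-I}+\sum_{i\ge0}3\cdot4^{-i}\cdot\frac{2^i\varepsilon}{12}\le\varepsilon.\qquad\square$$

## 4 Decomposition Theorem with High Probability

This section proves Theorem 1.4 by constructing the following carving step.

**Lemma 4.1.** *There is an $O(t\log n)$-round $t$-carving step whose clusters have strong diameter $O(t\log n)$, and which is successful with probability at least $1-3e^{-\lambda/24}$.*

Let $H=G[L]$ and $W=w(L)$. The nodes do not know $W$. In the analysis we assume $W>0$, since otherwise every step is successful. Distances are measured in $H$ unless stated otherwise. We set
$$p=\frac1{288t},\qquad R=\frac\lambda p,\qquad D=8R,\qquad K=192\lambda.$$

### 4.1 Sampling Distant Centers

A *scattered sample* is a random set $S\subseteq L$ whose nodes are at pairwise distance more than $20D$, such that
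$$\Pr(S\cap A\ne\emptyset)\ge\frac{w(A)}{4W}\qquad\text{for every }A\subseteq L.$$

In LOCAL, one can be drawn in $O(D)$ rounds. Every node $u$ of positive weight draws an exponential variable of rate $w(u)$, and joins $S$ if its value is the smallest in $B_{20D}(u)$. The global minimum always joins, and it lies in $A$ with probability $w(A)/W$.

We use the next lemma twice.

**Lemma 4.2.** *Consider at most $\lambda$ disjoint subsets of $L$, called groups, and $K$ independent trials, each of which settles some of the groups. Suppose that for every union $A$ of groups, each trial settles a group in $A$ with probability at least $w(A)/(8W)$. Then with probability at least $1-e^{-\lambda}$, the groups that are never settled have total weight at most $W/12$.*

*Proof.* Fix a union of groups of weight more than $W/12$. The probability that none of its groups is settled is at most $(1-1/96)^K\le e^{-2\lambda}$. There are at most $2^\lambda$ unions. $\square$

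### 4.2 The Carving Step

**Description of the algorithm:** There are three phases. The trials within a phase are independent and run in parallel.

1. *Test random radii.* In each trial $j=1,\dots,K$, draw a scattered sample. Every sampled node $u$ draws $\rho$ uniformly from $\{4D+1,\dots,5D\}$. It *accepts* the ball $B_\rho(u)$ if
$$w(\{v:\mathrm{dist}(u,v)=\rho\})\le\frac2D\,w(B_{5D}(u)).$$
Delete the outermost layer $\{v:\mathrm{dist}(u,v)=\rho\}$ of every accepted ball, and call the remaining graph $H'$. A node of $H'$ that lies in an accepted ball picks the one from the earliest trial. The nodes that pick the same ball in the same trial form a *block*.

2. *Test forests on blocks.* In each trial $j=1,\dots,K$, draw a new scattered sample of $H$ and, independently, a $p$-shifted forest of $H'$. A block $Q$ *passes* if it contains a sampled node and its exposed nodes have weight at most $w(Q)/t$. A block that passes some trial uses the earliest one: it deletes its exposed nodes and carves the rest. Remove these blocks from $H'$, and call the remaining graph $H''$.

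3. *Test individual trees.* Draw a $p$-shifted forest of $H''$. A tree $P$ *passes* if its exposed nodes have weight at most $w(P)/t$. Every passing tree deletes its exposed nodes and carves its core. The nodes of the other trees survive.

Every phase takes $O(D)=O(t\log n)$ rounds.

**Analysis of the algorithm:** We first prove the properties that hold for every outcome.

**Lemma 4.3.** *The algorithm is a $t$-carving step, and its clusters have strong diameter at most $2R$.*

*Proof.* Adjacent nodes of $H'$ lie in the same accepted balls, because the outermost layers were deleted. So every block is a union of components of $H'$, and so is $H''$. Consequently, a neighbor in $H$ of a carved core either was deleted in Phase 1 or belongs to the same tree. In the latter case it is in the core or is deleted. The clusters are therefore the nonempty carved cores, and none of them is adjacent to a survivor.

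Within one trial of Phase 1, the balls $B_{5D}(u)$ are disjoint. That phase thus deletes weight at most $2KW/D\le W/t$. The tests ensure that Phases 2 and 3 delete at most $W/t$ each. $\square$

It remains to bound the weight of the survivors.

*Proof of Lemma 4.1.* Call $v$ *heavy* if $w(B_D(v))>W/\lambda$.

*Phase 1.* Take a maximal set of heavy nodes at pairwise distance more than $2D$. Their balls of radius $D$ are disjoint, so there are fewer than $\lambda$ of them. Assigning each heavy node to a nearest one gives fewer than $\lambda$ groups, each of weak diameter at most $4D$.

A trial settles a group if some node of the group is sampled and accepts. The accepted ball then contains the whole group. A sampled node $u$ accepts with probability at least $1/2$, because its $D$ candidate layers are disjoint subsets of $B_{5D}(u)$. So Lemma 4.2 applies. Except with probability $e^{-\lambda}$, the heavy nodes outside all accepted balls have weight at most $W/12$.

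*Phase 2.* Condition on Phase 1. Call a block *large* if its weight exceeds $W/\lambda$. There are fewer than $\lambda$ large blocks, and we take them as the groups. A trial settles a block if the block passes.

By Lemma 2.1, the expected exposed weight of a block $Q$ is at most $w(Q)/(48t)$. By Markov's inequality, a block containing a sampled node passes with probability at least $1/2$. So Lemma 4.2 applies again. Except with probability $e^{-\lambda}$, the large blocks remaining in $H''$ have weight at most $W/12$.

*Phase 3.* Condition on the first two phases. Let $U$ be the set of nodes of $H''$ whose ball of radius $D=8R$ *in $H''$* has weight at most $W/\lambda$. It contains every node of $H''$ that is not heavy. It also contains every node of $H''$ in a block that is not large, since blocks are unions of components. If the two bounds above hold, the nodes of $H''$ outside $U$ therefore have weight at most $W/6$.

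Let $Y_v$ indicate that $v$ survives. A surviving tree weighs less than $t$ times its exposed weight, so
$$\sum_vw(v)\,\mathbb EY_v\le t\cdot6pW=W/48.$$
By Lemma 2.1 we may apply Lemma 2.2 in $H''$. Since $\mathbb Ee^{Y_v}\le e^{2\mathbb EY_v}$, it gives
$$\mathbb E\exp\Big(\frac\lambda Ww(U\cap L')\Big)\le e^{\lambda/24}.$$
By Markov's inequality, $w(U\cap L')\le W/12$ except with probability $e^{-\lambda/24}$.

Together, the three bounds give $w(L')\le W/4$. $\square$

The implementation with small messages is deferred to Appendix B.

**Lemma 4.4.** *For integer weights bounded by $\mathrm{poly}(n)$, the carving step can be implemented in $O(t\log n)$ CONGEST rounds.*

*Proof of Theorem 1.4.* Apply Lemma 3.2 with Lemmas 4.1 and 4.4, and take a union bound over the $O(\log n)$ steps. $\square$

## 5 Approximation Theorem with High Probability

To prove Theorem 1.2, it remains to construct a cover.

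**Lemma 5.1.** *An $O(\log n)$-cover can be computed w.h.p. in $O(\log n)$ LOCAL rounds. Only its weight bound can fail.*

We compute a partition $\mathcal P$ of $V$ into sets of weak diameter $O(\log n)$, and output $\{B_1(P):P\in\mathcal P\}$. Every clique is contained in one of these sets. Let $W=w(V)$, and assume $W>0$, as otherwise the weight bound is trivial. In this section,
$$p=1/20,\qquad R=20\lambda,\qquad D=9R.$$

**Description of the algorithm:** The nodes must now know whether they are heavy, so we use a local definition:
$$V_h=\{v:\ w(B_D(v))>w(B_{11D}(v))/\lambda\}.$$
The *light parts* of $\mathcal P$ are the trees of a $p$-shifted forest of $G$, with the nodes of $V_h$ removed.

The *heavy parts* are obtained by carving balls in a random order, as in [LS93, CKR04], but with optimized radii.

1. Every node $u$ of positive weight draws a clock $\tau_u$, exponentially distributed with rate $w(u)$. Every $v\in B_1(V_h)$ finds the earliest clock value $\sigma(v)$ in $B_{6D}(v)$. Such a clock exists by the definition of $V_h$.
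2. We say that $u$ *threatens* $v\in B_1(V_h)$ if $\mathrm{dist}(u,v)\le8D$ and $\tau_u<\sigma(v)$. Every $u$ with a clock picks $\rho_u\in\{6D+1,\dots,7D\}$ to minimize the weight of the nodes it threatens at distance $\rho_u$ or $\rho_u+1$.
3. Every $x\in V_h$ joins the part of the earliest $u$ with $\mathrm{dist}(u,x)\le\rho_u$.

This takes $O(D)$ rounds, and all parts have weak diameter at most $14D$.

**Analysis of the algorithm:** Let $\theta(v)$ be the number of nodes that threaten $v$. The main point is that its weighted average is $O(\lambda)$ w.h.p.

**Lemma 5.2.** *With probability at least $1-(2n+1)e^{-\lambda}$, we have $\sum_{v\in B_1(V_h)}w(v)\theta(v)\le31\lambda W$.*

*Proof.* Let $Z$ be a maximal subset of $V_h$ with pairwise distances more than $2D$. Assign every node of $B_{3D}(Z)$ to a nearest $z\in Z$, and let $Q_z$ be the set assigned to $z$. These sets are disjoint, they cover $B_1(V_h)$, and $B_D(z)\subseteq Q_z\subseteq B_{3D}(z)$.

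Let $W_z=w(B_{11D}(z))$. Since $z\in V_h$, we have $W_z<\lambda w(Q_z)$. Thus
$$W_z\le W\qquad\text{and}\qquad\sum_zW_z\le\lambda W.\tag{1}$$

Let $\sigma_z$ be the earliest clock value in $Q_z$. The variables $E_z=w(Q_z)\sigma_z$ are independent exponentials of rate one. If $v\in Q_z\cap B_1(V_h)$, then $Q_z\subseteq B_{6D}(v)$, so $\sigma(v)\le\sigma_z$. Hence $\theta(v)$ is at most the number of clocks in $B_{11D}(z)$ that ring before time $\sigma_z$.

The probability that at least $j$ clocks of $B_{11D}(z)$ ring by time $s$ is at most $(W_zs)^j/j!$. For $s=j/(e^2W_z)$, this is at most $e^{-j}$. Take a union bound over $z$ and all $j\ge\lambda$. Except with probability $2ne^{-\lambda}$, for all $z$ and *all* $s$, at most $\lambda+e^2W_zs$ clocks of $B_{11D}(z)$ ring by time $s$. Taking $s=\sigma_z$ gives
$$\sum_vw(v)\theta(v)\le\sum_zw(Q_z)\big(\lambda+e^2W_z\sigma_z\big)\le\lambda W+e^2\sum_zW_zE_z.$$

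For $a\in[0,1]$ we have $\mathbb Ee^{aE_z/2}=(1-a/2)^{-1}\le e^a$. By independence and (1),
$$\mathbb E\exp\Big(\frac1{2W}\sum_zW_zE_z\Big)\le e^\lambda.$$
So $\sum_zW_zE_z\le4\lambda W$ except with probability $e^{-\lambda}$. The lemma follows since $1+4e^2<31$. $\square$

*Proof of Lemma 5.1.* The sum $\sum_Pw(B_1(P))$ counts each node $v$ once for every part that meets $B_1(v)$. We bound the two kinds of parts separately.

*Heavy parts.* Fix $v\in B_1(V_h)$. Let $u_1,\dots,u_k$ be the centers of the heavy parts meeting $B_1(v)$, in the order of their clocks. The ball chosen by the earliest node of $B_{6D}(v)$ contains all of $B_1(v)$, so $\tau_{u_k}\le\sigma(v)$.

For $i<k$, the ball of $u_i$ meets $B_1(v)$, but misses the nodes of $B_1(v)$ that joined $u_k$. Hence $\mathrm{dist}(u_i,v)\in\{\rho_{u_i},\rho_{u_i}+1\}$, and $u_i$ threatens $v$.

A node threatened by $u$ counts toward at most two of the $D$ candidate radii of $u$. The two layers chosen by $u$ therefore hold at most a $2/D$ fraction of the weight it threatens. By Lemma 5.2 and $D=180\lambda$, w.h.p.
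$$\sum_{P\text{ heavy}}w(B_1(P))\le W+\frac2D\sum_vw(v)\theta(v)\le2W.$$

*Light parts.* Only nodes of $U=B_1(V\setminus V_h)$ are counted, and $v$ is counted at most $M(v)$ times. Each $v\in U$ is within distance one of some $x\notin V_h$, so $w(B_{8R}(v))\le w(B_D(x))\le W/\lambda$. By Lemma 2.1,
$$\mathbb Ee^{M(v)}\le\sum_{j\ge1}2e^j(3/20)^{j-1}\le e^3.$$
Lemma 2.2 and Markov's inequality give $\sum_{v\in U}w(v)M(v)\le4W$, except with probability $e^{-\lambda}$.

The total is at most $6W$. $\square$

*Proof of Theorem 1.2.* Apply Lemma 3.1 with Theorem 1.4 and Lemma 5.1. $\square$

## 6 Deterministic Approximation Theorem

The reduction of Lemma 3.1 uses no randomness, so Theorem 1.5 only requires deterministic versions of the two subroutines. We obtain them by growing clusters for a short distance and abandoning those that keep expanding. Related bootstrapping arguments for unweighted clusterings appear in [GGH+23, CDG+24].

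**Theorem 6.1 ([GG24]).** *There is a deterministic $\widetilde O(\log^2n)$-round LOCAL algorithm that colors any graph with $\chi=O(\log n)$ colors, so that every monochromatic component has diameter $O(\log n)$.*

**Lemma 6.2.** *There is a deterministic $t$-carving step that is always successful, takes $t\cdot\widetilde O(\log^2n)$ rounds, and has clusters of weak diameter $t\cdot\widetilde O(\log n)$.*

*Proof.* Let $H=G[L]$, $W=w(L)$ and $k=t\lceil\log_2(4\chi)\rceil$, so that $(1+1/t)^k\ge4\chi$. All balls are taken in $H$. Apply Theorem 6.1 to $H^{2k}$. For the monochromatic components $A$ of one color, the sets $B_k(A)$ are disjoint and have weak diameter $O(k\log n)$.

Start with $L'=L$ and process the colors one after another. Each component $A$ of the current color computes $a_j=w(B_j(A)\cap L')$ for $0\le j\le k$. If $a_j\le(1+1/t)a_{j-1}$ for some $j\ge1$, it takes the smallest such $j$. It then carves $B_{j-1}(A)\cap L'$, deletes the rest of $B_j(A)\cap L'$, and removes both sets from $L'$.

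All alive neighbors of a carved set are deleted with it. The deleted weight is at most $1/t$ times the carved weight, so this is a $t$-carving step.

If no such $j$ exists, then $a_0\le a_k/(4\chi)$. A node can survive only if this happens to its own component. By disjointness, the survivors of each color weigh at most $W/(4\chi)$, so the step is successful.

The coloring takes $k\cdot\widetilde O(\log^2n)$ rounds, and each color takes $O(k\log n)$ rounds. $\square$

By Lemma 3.2, we obtain a deterministic $(\widetilde O(\log n)/\varepsilon,\varepsilon)$-decomposition in $\widetilde O(\log^2n)/\varepsilon$ rounds.

**Lemma 6.3.** *An $\widetilde O(\log n)$-cover can be computed deterministically in $\widetilde O(\log^2n)$ rounds.*

*Proof.* Let $X_0=V$ and $I=\lceil\log_2\chi\rceil$. For $i=0,\dots,I-1$, compute a decomposition $X$ of $G^2$ with $\varepsilon=1/2$, for the weights $w$ restricted to $X_i$. For every component $C$ of $G^2-X$, add $B_1(C)\cap X_i$ to the cover. Then set $X_{i+1}=X_i\cap X$.

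The sets added in iteration $i$ are disjoint, so they weigh at most $w(X_i)\le2^{-i}w(V)$ in total. A clique inside $X_i$ either lies inside $X_{i+1}$, or meets some $C$ and is covered.

Finally, apply Theorem 6.1 to $G^2$, and add $B_1(A)\cap X_I$ for every monochromatic component $A$. This covers the remaining cliques. Sets of the same color are disjoint, so the added weight is at most $\chi w(X_I)\le w(V)$. The total is at most $3w(V)$. $\square$

Theorem 1.5 now follows from Lemma 3.1.

## Appendix A: Missing Proofs from Section 2

*Proof of Lemma 2.1.* Let $a$ be the ancestor $h\ge0$ steps above $v$, let $b\in B_1(a)$, and let $u$ be the root of the tree of $b$. The function $m$ changes by at most one along an edge, and increases by one from a child to its parent. Therefore
$$\delta_u-\mathrm{dist}(u,b)\ge m(b)\ge m(v)+h-1.$$
As $\mathrm{dist}(b,v)\le h+1$, we get $\delta_u-\mathrm{dist}(u,v)\ge m(v)-2$.

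Write $\delta_u=\lfloor\xi_u\rfloor$, where the $\xi_u$ are independent with $\Pr(\xi_u\ge x)=(1-p)^x$, conditioned on all of them being below $R$. The conditioning event has probability at least $1-ne^{-\lambda}\ge1/2$. We may thus drop it at the price of a factor of two.

If $M(v)>j$, then the $j+1$ largest values of $\xi_u-\mathrm{dist}(u,v)$ lie in an interval of length three. Condition on the $(j+1)$-st largest value $y$, and on which $j$ nodes exceed it. By memorylessness, each of these nodes independently has value below $y+3$ with probability at most $1-(1-p)^3\le3p$. This proves the tail bound.

For locality, $m(x)$ is determined by the shifts in $B_R(x)$. The path from $x$ to its root is thus determined by the shifts in $B_{2R}(x)$. The tree of $v$ and all its neighbors lie in $B_{2R}(v)$, and the claim follows. $\square$

*Proof of Lemma 2.2.* Let $f_v=e^{Y_v}$ and $\alpha_v=\lambda w(v)/W$. Fix a node $u$. The functions depending on $\delta_u$ have indices in $U\cap B_{4R}(u)$. This set lies in $B_{8R}(v)$ for any of its members $v$, so the corresponding exponents sum to at most one.

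By Hölder's inequality, the expectation over $\delta_u$ alone satisfies
$$\mathbb E_{\delta_u}\prod_vf_v^{\alpha_v}\le\prod_v(\mathbb E_{\delta_u}f_v)^{\alpha_v}.$$
Each function $\mathbb E_{\delta_u}f_v$ still depends only on shifts in $B_{4R}(v)$. Repeating the argument for every $u$ proves the lemma. $\square$

## Appendix B: Missing Proofs from Section 4

We prove Lemma 4.4. Call a protocol *thin* if its messages have $O(1)$ bits. Since $K=O(\log n)$ thin protocols can run side by side in CONGEST, it suffices to implement each trial by a thin protocol with $O(D)$ rounds. Before each phase, nodes tell their neighbors their identifiers and whether they are still present.

**Basic operations:** For $h=O(D)$, each of the following has a thin protocol with $O(h+\log n)$ rounds.

1. *Growing a forest.* Some nodes have start times in $[0,h]$. A node becomes active at its start time or one round after a neighbor does, whichever is earlier. In the first case, including ties, it is a root. Otherwise its parent is the neighbor of smallest identifier activated in the previous round, and it notifies this parent. The process stops at time $h$.
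2. *Spreading information.* A root can stream $O(\log n)$ bits down its tree, neighbors can exchange $O(\log n)$ bits, and nodes can pass a flag to all their descendants.
3. *Summing $O(\log n)$-bit integers.* A node activated at time $a$ sends the $b$-th least significant bit of its subtree sum to its parent in round $h-a+b$. Its children sent their $b$-th bits one round earlier, and it stores the carry locally.

**Shifted forests:** Grow a forest with start times $R-\delta_u$. Node $v$ is activated at time $R-m(v)$, so this is the shifted forest. Stream the root identifiers down the trees and compare them across edges. Every node with a neighbor in another tree flags itself and its descendants as exposed.

**Scattered samples:** Let $\Gamma=O(\log n)$ be a known integer with $2^\Gamma\ge4W$. Node $u$ draws $w(u)$ independent variables with $\Pr(\xi>x)=2^{-x}$. Its key $g_u$ is the ceiling of their maximum, capped at $\Gamma$. If $w(u)=0$, then $g_u=0$.

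Every node $v$ keeps a counter, initially zero. In each round it increments the counter if the counter is below $g_v$ or below a neighbor's counter, and it announces the increment with one bit. By induction, after $s$ rounds the counter of $v$ is at least $\min(g_u,s-\mathrm{dist}(u,v))$ for every $u$. No counter ever exceeds the largest key. After $20D+\Gamma$ rounds, $v$ is a *candidate* if $g_v\ge1$ and its counter equals $g_v$.

Grow a forest of depth $20D$ from the candidates, all starting at time zero. A candidate withdraws if some edge $\{a,b\}$ joins its tree to another tree with
$$\mathrm{depth}(a)+\mathrm{depth}(b)+1\le20D.$$
Such an edge implies that another candidate is within distance $20D$. Conversely, if another candidate is that close, the first edge leaving the tree on a shortest path to it has this property. The remaining candidates form $S$, and their pairwise distances exceed $20D$.

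By memorylessness, the largest of all $W$ variables exceeds the others by at least one with probability at least $1/2$. It is at most $\Gamma$ with probability at least $3/4$. So both events hold with probability at least $1/4$. Its owner then has the unique largest key, is the only candidate within distance $20D$, and belongs to $S$. By symmetry among the $W$ variables, conditioned on these events, the owner lies in $A$ with probability $w(A)/W$. Thus $S$ is a scattered sample.

**The tests:** In Phases 1 and 2, grow trees of depth $10D$ in $H$ from the sampled nodes. These trees are exactly the disjoint balls $B_{10D}(u)$, and depth in a tree equals distance from its root.

In Phase 1, the root streams its identifier and $\rho$, collects the two sums in its test, and streams the verdict. A block is named by the trial number and this identifier.

In Phase 2, a root that lies in a block streams the name of the block. The block has weak diameter at most $10D$, so it is contained in the root's tree. The root collects the total weight and the exposed weight of the block, and streams the verdict.

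In Phase 3, each tree of the shifted forest performs the same test on itself. $\square$
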